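\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\bA{\mathbf A}
\def\bD{\mathbf D}
\def\bE{\mathbf E}
\def\one{\mathbf 1}
\DeclareMathOperator{\Ker}{Ker}

\title{Quasi-residual designs on $40$ and $85$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Block design, quasi-residual design, integral lattice, Niemeier lattice}
\subjclass[2020]{Primary: 05B05; Secondary: 11H56, 11E12}

\begin{document}

\begin{abstract}
We prove that there is no $2$-$(40,10,3)$ design, which settles one of the
smallest open cases of the existence problem for block designs. We also prove
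that there is no $2$-$(85,15,3)$ design. The proofs rest on the classification
of even unimodular lattices of rank $16$ and $24$ and make no use of a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

For which parameters $(v,k,\lambda)$ does a $2$-design exist? This is one of the
oldest questions of combinatorics, and negative answers are scarce. Besides the
divisibility conditions and Fisher's inequality, the main obstruction is the
theorem of Bruck, Ryser and Chowla \cite{BR,CR}, which applies to symmetric
designs. Three well-known cases outside its reach have been excluded by long
computer searches: the planes of order ten \cite{LTS}, the $2$-$(46,6,1)$
designs \cite{HTJL}, and the $2$-$(22,8,4)$ designs \cite{Bilous}.

The Bruck--Ryser--Chowla theorem can sometimes be transferred to other designs.
Deleting a block and all its points from a symmetric design, one obtains a
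\emph{residual} design, in which each point lies on $r=k+\lambda$ blocks. An
arbitrary design with $r=k+\lambda$ is called \emph{quasi-residual}. For
$\lambda=1$ these are the affine planes, and they are all residual. Hall and
Connor \cite{HC} proved the same for $\lambda=2$. For $\lambda\ge3$ the statement
is false in general, although it holds if $k$ is large in terms of $\lambda$,
see \cite{SS,BSS}; for $\lambda=3$ it suffices that $k>76$, see Neumaier
\cite{Neumaier}. When $k$ is small, a quasi-residual design may exist even though
the symmetric design is forbidden, as in the case $2$-$(28,10,5)$, see \cite{LTL}.

This paper deals with $\lambda=3$, where $v=\frac13k(k+2)$. The first two values
of $k$ for which the symmetric design fails the Bruck--Ryser--Chowla test are
$k=10$ and $k=15$, the symmetric parameters being $(53,13,3)$ and $(103,18,3)$.
Both values are far below the range of the embedding theorems, and both
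quasi-residual designs are undecided in the tables of Mathon and Rosa \cite{MR}.
The first one, with $40$ points and $52$ blocks, is among the smallest cases left
open there. We show that neither exists. Repeated blocks are allowed, and nothing
is assumed about automorphisms.

\begin{theorem}[see \S\ref{proof.40}]\label{th.40}
There is no $2$-$(40,10,3)$ design.
\end{theorem}

\begin{theorem}[see \S\ref{proof.85}]\label{th.85}
There is no $2$-$(85,15,3)$ design.
\end{theorem}

\begin{remark}
For $k=3,4,6,7,9,12$ the symmetric design exists, see \cite{MR}. Thus, by
Theorem~\ref{th.40}, a quasi-residual design with $\lambda=3$ and $3\le k\le12$
exists if and only if $k\not\equiv2\bmod3$ and $k\ne10$. The values $k=13$ and
$16$ pass the Bruck--Ryser--Chowla test, and the next value to fail it is $k=18$.
We make no claim about these three cases.
\end{remark}

The proofs are arithmetic, and we never try to construct an incidence matrix or
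to list block intersection patterns. The blocks are represented by vectors of
square $\frac52$ in a rational quadratic space of dimension $13$ or $17$, whose
isometry class is determined by the parameters. These vectors form a tight frame;
hence, a vector whose products with all of them lie in $\frac12+\Z$ cannot be
short. After a common shift, the block vectors span an even lattice, and we embed
it into an even unimodular lattice of rank $16$ or $24$. Only three such lattices
need to be examined, and in each of them we find a vector that is too short.

Several ingredients have a long history. Up to a multiple of the all-one matrix,
our Gram matrix is that of Connor \cite{Connor}, and its rational class is computed
as in \cite{CR}. Bannai, Munemasa and Venkov \cite{BMV} used moment identities on
the dual lattice to exclude tight spherical designs. Embedding an integral lattice
into a unimodular one is a standard tool, see \cite{CS:V,Nishiyama}. The variant
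used here, where a configuration is first shifted so as to span an even lattice
and the embedding need not be primitive, is that of Degtyarev, Itenberg and Ottem
\cite{DIO}. Recently, Akiyama \cite{Akiyama} used even unimodular lattices of rank
$24$ to exclude a strongly regular graph. What we add is the observation that the
rational class forced by the failure of the Bruck--Ryser--Chowla condition can be
incompatible with the frame inequality.

In \S\ref{S.prelim} we collect the necessary facts on lattices and designs. In
\S\ref{S.reduction} we translate the two existence problems into questions about
unimodular lattices. These questions are answered in \S\ref{S.16} and
\S\ref{S.24}, and Theorems \ref{th.40} and \ref{th.85} are deduced in
\S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

Here we set up the notation and state the classical results on which the proofs
depend.

\subsection{Quadratic spaces {\rm(see \cite{OMeara})}}\label{s.spaces}
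A \emph{space} is a finite dimensional vector space over $\Q$ with a positive
definite symmetric bilinear form $x\cdot y$; we write $x^2:=x\cdot x$. The space
with an orthogonal basis of squares $a_1,\dots,a_n$ is denoted by
$[a_1,\dots,a_n]$. We use $\oplus$ for orthogonal sums, $nV$ for the sum of $n$
copies of $V$, and $V(q)$ for $V$ with the form multiplied by $q$. The standard
basis of $\Q^n=n[1]$ is $e_1,\dots,e_n$, and $\one:=\sum e_i$.

Spaces obey Witt's cancellation law, and the entries of $[a_1,\dots,a_n]$ only
matter modulo squares. Comparing determinants, one has
\begin{equation}\label{eq.binary}
[a,b]\cong[c,abc]\quad\text{whenever $c=ax^2+by^2\ne0$ with $x,y\in\Q$}.
\end{equation}
Multiplication by a quaternion of norm $m$ shows that
\begin{equation}\label{eq.four}
4[m]\cong4[1]\quad\text{for every positive integer $m$}.
\end{equation}

\subsection{Lattices {\rm(see \cite{CS})}}\label{s.lattices}
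A \emph{lattice} is a finitely generated subgroup $L$ of a space on which the form
takes integral values. It is \emph{even} if $x^2\in2\Z$ for all $x\in L$, and
\emph{unimodular} if it equals its dual $L^\vee\subset L\otimes\Q$. A \emph{root}
is a vector of square $2$. We use the root lattices
\[
\bA_{n-1}=\{x\in\Z^n\mid x\cdot\one=0\},\qquad
\bD_n=\{x\in\Z^n\mid x\cdot\one\in2\Z\}.
\]
By the definition,
\begin{equation}\label{eq.An}
(\bA_{n-1}\otimes\Q)\oplus[n]\cong n[1].
\end{equation}
If $8\mid n$, then $\bD_n^+:=\bD_n\cup(\frac12\one+\bD_n)$ is even and unimodular.
In particular, $\bE_8=\bD_8^+$. The orthogonal group of $\bE_8$ is transitive on
the ordered pairs of orthogonal roots, on the vectors of square $6$, and on those
of square $10$.

\begin{lemma}\label{lem.embed}
Every even lattice spanning the space $8m[1]$ is contained in an even unimodular
lattice in the same space.
\end{lemma}

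\begin{proof}
The lattice is contained in a maximal even lattice $N$. Any two maximal even
lattices in a given space are isometric over each ring $\Z_p$, see
\cite[\S82K and Theorem 91:2]{OMeara}. One of them is $m\bE_8$; hence, $N$ is
unimodular.
\end{proof}

The group $\bA_5^\vee$ consists of the vectors $x\in\Q^6$ with $x\cdot\one=0$ all
of whose coordinates are congruent to $j/6\bmod\Z$ for some $j\in\Z/6$. We call
$j$ the \emph{class} of $x$. The minimal squares in the classes $\pm1$, $\pm2$, $3$
are $\frac56$, $\frac43$, $\frac32$, respectively, and within a class the square
is constant modulo $2\Z$. The shortest vectors of class $\pm1$ are
$\pm(\frac16\one-e_p)$, and those of class $3$ are $e_p+e_q+e_s-\frac12\one$ with
$p,q,s$ distinct.

The group $\bD_4^\vee/\bD_4\cong(\Z/2)^2$ has three nonzero classes, labelled
$1,2,3$. The shortest vectors of each class are, up to sign, an orthonormal basis.
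In this basis, the shortest vectors of the other two classes are the sixteen
vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$.

\begin{theorem}[{Witt \cite{Witt}, Niemeier \cite{Niemeier};
see \cite[Chapters 16 and 18]{CS}}]\label{th.classification}
The even unimodular lattices of rank $16$ are $2\bE_8$ and $\bD_{16}^+$.
There is a unique even unimodular lattice of rank $24$ whose root system has an
irreducible component $\bA_5$. This lattice $N(4\bA_5\oplus\bD_4)$ consists of the
vectors of $4\bA_5^\vee\oplus\bD_4^\vee$ whose classes lie in the group of order
$72$ generated by
\begin{equation}\label{eq.glue}
\begin{gathered}
(2,0,2,4;0),\quad(2,2,4,0;0),\quad(2,4,0,2;0),\\
(3,3,0,0;1),\quad(3,0,3,0;2),\quad(3,0,0,3;3).
\end{gathered}
\end{equation}
Its orthogonal group is transitive on the four components $\bA_5$.
\end{theorem}

\subsection{Designs {\rm(see \cite{MR})}}\label{s.designs}
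A $2$-$(v,k,\lambda)$ \emph{design} is a set of $v$ points with a family of $b$
subsets of size $k$, called \emph{blocks}, such that any two distinct points lie in
exactly $\lambda$ blocks. Each point lies in $r=\lambda(v-1)/(k-1)$ blocks, and
$bk=vr$. The two parameter sets considered in this paper are
\begin{equation}\label{eq.parameters}
(v,b,r,k,\lambda)=(40,52,13,10,3)\quad\text{and}\quad(85,102,18,15,3).
\end{equation}
In both cases $r-\lambda=k$, so that the $v\times b$ incidence matrix $M$ satisfies
\begin{equation}\label{eq.incidence}
MM^t=kI+3J,\qquad M\one=r\one,\qquad M^t\one=k\one,
\end{equation}
where $J$ stands for a square all-one matrix.

\section{Reduction to unimodular lattices}\label{S.reduction}

In this section we assume that a design with parameters \eqref{eq.parameters} is
given. We represent its blocks by vectors and place these vectors, suitably
shifted, in an even unimodular lattice.

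\subsection{The block vectors}\label{s.vectors}
All the information that we need about the design is contained in the next
statement.

\begin{proposition}\label{prop.V}
There are a space $V$ and vectors $u_B\in V$, one for each block $B$, such that:
\begin{enumerate}
\item\label{V.products}
$u_B^2=\frac52$ and $u_B\cdot u_C\in\frac12+\Z$ for all blocks $B$, $C$;
\item\label{V.frame}
$\sum_B(y\cdot u_B)^2=ky^2$ for all $y\in V$; in particular, the $u_B$ span $V$;
\item\label{V.10}
if $k=10$, then $V\cong12[1]\oplus[10]$;
\item\label{V.15}
if $k=15$, then $V\oplus[10,30]\cong18[1]\oplus[6]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U:=M^t(\one^\perp)\subset\Q^b$. By \eqref{eq.incidence}, we have
$U\cong\bA_{v-1}(k)\otimes\Q$ and
\begin{equation}\label{eq.splitting}
\Q^b=\Q\one\oplus U\oplus\Ker M,
\end{equation}
and $M^tM$ acts on the three summands as $rk$, $k$, $0$. Consider the matrix
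\[
G:=kI+\tfrac52J-M^tM.
\]
Its diagonal entries are $\frac52$, and the other entries are $\frac52-|B\cap C|$.
It acts on the summands of \eqref{eq.splitting} as $k+\frac52b-rk$, $0$, $k$. The
first of these numbers is $10$ if $k=10$, and it is $0$ if $k=15$. Hence, in both
cases $G=k\Pi$, where $\Pi$ is the orthogonal projection onto
\[
E:=\Q\one\oplus\Ker M\quad(k=10),\qquad E:=\Ker M\quad(k=15).
\]
Put $V:=E(k)$ and $u_B:=\Pi e_B$. The Gram matrix of these vectors in $V$ is $G$,
which proves \eqref{V.products}. If $y\in V$ has coordinates $y_B$ in $\Q^b$, then
$y\cdot u_B=ky_B$ and $y^2=k\sum y_B^2$, which proves \eqref{V.frame}.

Now, multiply the form in \eqref{eq.splitting} by $k$ and add $[v]$ to both sides.
By \eqref{eq.An}, one has $U(k)\oplus[v]\cong v[1]$. For $k=10$ we obtain
\[
52[10]\oplus[40]\cong V\oplus40[1],
\]
and \eqref{V.10} follows from \eqref{eq.four} and cancellation. For $k=15$ we obtain
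\[
102[15]\oplus[85]\cong[15\cdot102]\oplus V\oplus85[1],
\]
whence $V\oplus[170]\cong15[1]\oplus[15,15,85]$. Applying \eqref{eq.binary} with
$c=150$, $125$, $36$, $25$, respectively, we find
\[
[15,15]\cong[6,6],\quad[85,10]\cong[5,170],\quad
[6,30]\cong[1,5],\quad[5,5]\cong[1,1].
\]
Therefore,
\[
V\oplus[170]\oplus[10,30]\cong15[1]\oplus[6,6,5,170,30]\cong18[1]\oplus[6,170],
\]
and \eqref{V.15} follows by cancelling $[170]$.
\end{proof}

\begin{corollary}\label{cor.bound}
Let $y\in V$ be such that $y\cdot u_B\in\frac12+\Z$ for every block $B$. Then
$y^2\ge\frac{13}{10}$ if $k=10$, and $y^2\ge\frac{17}{10}$ if $k=15$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.V}\eqref{V.frame}, we have $ky^2\ge b/4$.
\end{proof}

\subsection{Admissible triples in rank $16$}\label{s.triples}
Let $N$ be an even unimodular lattice of rank $16$, and let $a,a',w\in N$ be
pairwise orthogonal vectors of squares $2$, $2$, $10$, respectively. The
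\emph{type} of a vector $y\in N$ is
\[
\bigl(y^2;\ |y\cdot a|,\ |y\cdot a'|,\ |y\cdot w|\bigr).
\]

\begin{definition}\label{def.triple}
The triple $(a,a',w)$ is \emph{admissible} if $N$ has no vectors of the following
\emph{forbidden} types:
\[
(2;1,0,2),\quad(2;0,1,2),\quad(2;0,0,3),\quad(2;1,1,\text{odd}),\quad(4;1,1,5).
\]
\end{definition}

\begin{proposition}\label{prop.16}
If a $2$-$(40,10,3)$ design exists, then some even unimodular lattice of rank $16$
contains an admissible triple.
\end{proposition}

\begin{proof}
Consider $V\oplus[2,2,10]$, and let $a,a',w$ be the orthogonal basis of the second
summand. Since $[2,2]\cong[10,10]\cong[1,1]$, this space is isometric to $16[1]$ by
Proposition~\ref{prop.V}\eqref{V.10}. Let $g:=\frac12(a+a'+w)$, so that
$g^2=\frac72$. The vectors $u_B+g$ have square $6$ and integral pairwise products,
and their products with $a,a',w$ are $1,1,5$. Hence, together with $a,a',w$, they
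generate an even lattice of rank $16$. By Lemma~\ref{lem.embed}, it lies in an even
unimodular lattice $N$.

Let $y\in N$ be of a forbidden type, and let $y_V$ be its projection to $V$. In
each case the sum $y\cdot a+y\cdot a'+y\cdot w$ is odd, that is,
$y\cdot g\in\frac12+\Z$. Since $y\cdot(u_B+g)\in\Z$, we get
$y_V\cdot u_B\in\frac12+\Z$ for all $B$. On the other hand,
\[
y_V^2=y^2-\tfrac12(y\cdot a)^2-\tfrac12(y\cdot a')^2-\tfrac1{10}(y\cdot w)^2
\]
equals $\frac{11}{10}$ for the first three types, is at most $\frac9{10}$ for the
fourth, and equals $\frac12$ for the last. This contradicts
Corollary~\ref{cor.bound}.
\end{proof}

\subsection{Admissible vectors in rank $24$}\label{s.admissible}
We number the components $\bA_5$ of the lattice $N(4\bA_5\oplus\bD_4)$ by
$0,1,2,3$, in the order used in \eqref{eq.glue}.

\begin{definition}\label{def.vector}
A vector $w\in N(4\bA_5\oplus\bD_4)$ is \emph{admissible} if its $0$-th component
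vanishes and $|y\cdot w|\le2$ for every vector $y$ of this lattice that has square
$4$ and whose $0$-th component is of class $3$.
\end{definition}

\begin{proposition}\label{prop.24}
If a $2$-$(85,15,3)$ design exists, then $N(4\bA_5\oplus\bD_4)$ contains an
admissible vector of square $10$.
\end{proposition}

\begin{proof}
Let $R:=\bA_5$ and $T:=\bA_2(5)$, so that $T\otimes\Q\cong[10,30]$. By
Proposition~\ref{prop.V}\eqref{V.15} and \eqref{eq.An},
\[
V\oplus(T\otimes\Q)\oplus(R\otimes\Q)\cong24[1].
\]
We write $y=y_V+y_T+y_R$ for the corresponding decomposition of a vector. Let
$g:=e_1+e_2+e_3-\frac12\one\in R^\vee$; then $g^2=\frac32$. The vectors $u_B+g$
have square $4$ and integral pairwise products. Together with $T$ and $R$, they
generate an even lattice of rank $24$, which lies in an even unimodular lattice $N$
by Lemma~\ref{lem.embed}.

For $y\in N$ we have $y_T\in T^\vee$ and $y_R\in R^\vee$. If $y_R$ is of class $j$,
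then
\begin{equation}\label{eq.parity}
y_V\cdot u_B\equiv-y_R\cdot g\equiv j/2\bmod\Z\quad\text{for all $B$}.
\end{equation}
Thus, Corollary~\ref{cor.bound} gives
\begin{equation}\label{eq.odd}
y_V^2\ge\tfrac{17}{10}\quad\text{whenever the class of $y_R$ is odd}.
\end{equation}

We claim that $R$ is an irreducible component of the root system of $N$. Otherwise,
there is a root $y\in N\smallsetminus R$ with $y_R\ne0$. The class of $y_R$ is not
$0$, as then $y_R^2\ge2$ and $y=y_R\in R$. It is not odd either, as then
$y_V^2\le2-\frac56$, contrary to \eqref{eq.odd}. Hence, the class is $\pm2$, so that
$y_R^2=\frac43$ and $y_V^2+y_T^2=\frac23$. By \eqref{eq.parity}, all products
$y_V\cdot u_B$ are integers. If $y_V\ne0$, then, changing the sign of $y$ if
necessary, we find a block $B$ with $y_V\cdot u_B\ge1$. The products of $u_B-y_V$
with all vectors $u_C$ lie in $\frac12+\Z$, whereas
\[
(u_B-y_V)^2\le\tfrac52-2+\tfrac23<\tfrac{17}{10},
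\]
contrary to Corollary~\ref{cor.bound}. Thus, $y_V=0$ and $y_T^2=\frac23$. However,
the squares in $T^\vee$ are the numbers $\frac2{15}(m^2+mn+n^2)$ with $m,n\in\Z$,
and $m^2+mn+n^2=5$ is impossible modulo $3$. This proves the claim.

By Theorem~\ref{th.classification}, we can identify $N$ with
$N(4\bA_5\oplus\bD_4)$ so that $R$ is the $0$-th component. Pick $w\in T$ with
$w^2=10$. If $y\in N$ has square $4$ and $y_R$ is of class $3$, then
\eqref{eq.odd} implies $y_T^2\le4-\frac32-\frac{17}{10}=\frac45$. Hence,
$(y\cdot w)^2\le8$, and the integer $y\cdot w$ has absolute value at most $2$.
\end{proof}

\section{Lattices of rank $16$}\label{S.16}

This section is devoted to the triples of Definition~\ref{def.triple}.

\begin{theorem}\label{th.16}
Neither $2\bE_8$ nor $\bD_{16}^+$ contains an admissible triple.
\end{theorem}

Suppose that $(a,a',w)$ is admissible. In each lattice there are two possible
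positions of the pair of roots $a,a'$, and we rule them out in turn.

\subsection{The lattice $2\bE_8$, roots in distinct summands}\label{s.E8.distinct}
Let $x=(x_1,\dots,x_8)$ be the component of $w$ in the summand containing $a$; thus,
$x^2\le10$. We can assume that $a=\frac12\one$, so that $\sum x_i=0$. The root
$e_i+e_j$ has type $(2;1,0,|x_i+x_j|)$; hence,
\begin{equation}\label{eq.sums}
x_i+x_j\ne\pm2\quad\text{for all $i\ne j$}.
\end{equation}
We show that $x^2\in\{0,2,6\}$.

Assume that the coordinates $x_i$ are integers. A coordinate $\pm3$ would give
$x^2\ge12$, since $\sum x_i=0$. A coordinate $\pm2$ would exclude zero coordinates
by \eqref{eq.sums}, giving $x^2\ge11$. Finally, by \eqref{eq.sums}, each of the
values $1$, $-1$ occurs at most once. Thus, $x^2\in\{0,2\}$.

Assume that $x_i\in\frac12+\Z$; then $|x_i|\le\frac52$. We are free to change the
sign of $x$. If a coordinate equals $\frac52$, then none equals $-\frac12$ by
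\eqref{eq.sums}. Since $x^2\le10$, the other coordinates are $\frac12$, except for at
most one equal to $\pm\frac32$, and the sum is positive. Hence, $|x_i|\le\frac32$ for
all $i$, and at least four coordinates are $\pm\frac12$. If all of them are, then
$x^2=2$. Otherwise, we can assume that $\frac32$ occurs. Then $-\frac12$ occurs and,
by \eqref{eq.sums}, the values $\frac12$ and $-\frac32$ do not. The condition
$\sum x_i=0$ shows that $\frac32$ occurs twice, and $x^2=6$.

The same argument applies to the component of $w$ in the other summand. This is a
contradiction, as $10$ is not a sum of two elements of $\{0,2,6\}$.

\subsection{The lattice $2\bE_8$, roots in the same summand}\label{s.E8.same}
Write $w=x+x'$, where $x$ lies in the summand containing $a,a'$ and $x'$ in the
other one. We can assume that $a=e_1-e_2$ and $a'=e_1+e_2$. Then $x_1=x_2=0$, so
that $x\in\Z^8$. For $j\ge3$, the root $e_1+e_j$ has type $(2;1,1,|x_j|)$; hence,
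$x_j$ is even. It follows that $x$ has at most two nonzero coordinates, each equal
to $\pm2$.

If there are two, take a root $y=(\frac12,\frac12,\pm\frac12,\dots,\pm\frac12)$ whose
signs agree with those of $x$ at these two places; the remaining signs can be
chosen so that $y\in\bE_8$. This root has the forbidden type $(2;0,1,2)$.

Otherwise, $x'$ has square $6$ or $10$. In suitable coordinates in the second
summand, $x'=2e_1+e_2+e_3$ or $x'=3e_1+e_3$. In both cases, the root $e_1+e_2$ of
that summand has the forbidden type $(2;0,0,3)$.

\subsection{The lattice $\bD_{16}^+$}\label{s.D16}
The roots are $\pm e_i\pm e_j$. After a signed permutation of the coordinates,
$a=e_1-e_2$ and $a'$ is either $e_1+e_2$ or $e_3-e_4$. In the new coordinates, the
lattice is still the union of $\bD_{16}$ and one of its two cosets in
$(\frac12+\Z)^{16}$.

If $a'=e_1+e_2$, then, as in \S\ref{s.E8.same}, all coordinates of $w$ are even,
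contradicting $w^2=10$.

Let $a'=e_3-e_4$, so that $w=(p,p,q,q,x_5,\dots,x_{16})$. The roots $e_1\pm e_3$
have types $(2;1,1,|p\pm q|)$; hence, $p\pm q$ are even. Thus, $p$ and $q$ are
integers of the same parity, and $w\in\Z^{16}$. Since $w^2=10$, one of the twelve
coordinates $x_j$ vanishes, say $x_{16}=0$. The roots $e_1\pm e_j$, $e_3\pm e_j$,
and $e_j+e_{16}$ (the latter for $j<16$) show that
\begin{equation}\label{eq.D16}
|p\pm x_j|\ne2,\qquad|q\pm x_j|\ne2,\qquad|x_j|\ne3\qquad(5\le j\le16).
\end{equation}
Taking $j=16$ and using $2p^2+2q^2\le10$, we obtain $|p|=|q|\in\{0,1\}$.

If $|p|=|q|=1$, then all $x_j$ are even by \eqref{eq.D16}, whereas $\sum x_j^2=6$,
which is impossible. If $p=q=0$, then, by \eqref{eq.D16}, ten of the $x_j$ are
$\pm1$ and the other two vanish. Consider a vector
\[
y=\bigl(\tfrac12,-\tfrac12,\tfrac12,-\tfrac12,\pm\tfrac12,\dots,\pm\tfrac12\bigr)
\]
whose signs agree with those of the ten nonzero coordinates of $w$. The last sign
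can be chosen so that $y$ is in the lattice, and then $y$ has the forbidden type
$(4;1,1,5)$. This completes the proof of Theorem~\ref{th.16}.
\qed

\section{The lattice $N(4\bA_5\oplus\bD_4)$}\label{S.24}

We turn to the vectors of Definition~\ref{def.vector}.

\begin{theorem}\label{th.24}
Every admissible vector $w\in N(4\bA_5\oplus\bD_4)$ has $w^2<10$.
\end{theorem}

\subsection{The inequalities}\label{s.inequalities}
Write $w=(0,w_1,w_2,w_3;d)$, where $w_i\in\bA_5^\vee\subset\Q^6$ and
$d\in\bD_4^\vee$. For $i=1,2,3$, we introduce the following nonnegative numbers:
\begin{itemize}
\item $\alpha_i$ is the largest coordinate of $w_i$, and $-\beta_i$ is the smallest one;
\item $\tau_i$ is the sum of the three largest coordinates of $w_i$, so that the
three smallest ones sum up to $-\tau_i$;
\item $\delta_i$ is the largest product of $d$ with a shortest vector of class $i$
in $\bD_4^\vee$.
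\end{itemize}
The group generated by \eqref{eq.glue} contains $(3,3,3,3;0)$ and $(0,2,2,2;0)$,
hence also $(3,1,1,1;0)$ and $(3,5,5,5;0)$. The shortest vectors in these last two
classes have square $4$, and so do those in the three classes in the second row of
\eqref{eq.glue}. Applying Definition~\ref{def.vector} to all these vectors, we get
\begin{equation}\label{eq.main}
\alpha_1+\alpha_2+\alpha_3\le2,\qquad
\beta_1+\beta_2+\beta_3\le2,\qquad
\tau_i+\delta_i\le2.
\end{equation}
Let $d_1,\dots,d_4$ be the coordinates of $d$ in an orthonormal basis of vectors of
class $i$, see \S\ref{s.lattices}. Then $\max|d_p|=\delta_i$ and
$\sum|d_p|=2\max_{j\ne i}\delta_j\le4$. Thus, $d^2\le4\delta_i$ and
$d^2\le4\delta_i^2$, so that
\begin{equation}\label{eq.d}
d^2\le4(2-\tau_i)\quad\text{and}\quad d^2\le4(2-\tau_i)^2\qquad(i=1,2,3).
\end{equation}

The classes of lattice vectors with zero $0$-th entry form a group of order $12$,
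generated by $(0,2,2,2;0)$, $(0,0,3,3;1)$, and $(0,3,0,3;2)$. The constraints on
$\alpha_i,\beta_i,\tau_i$, and $d^2$ are symmetric under permutations of the indices
and under $w\mapsto-w$, which interchanges $\alpha_i$ and $\beta_i$. Therefore, we
can assume that the classes of $w_1,w_2,w_3$ are
\[
(0,0,0),\quad(4,4,4),\quad(0,3,3),\quad\text{or}\quad(4,1,1).
\]
Below, a vector with nonnegative integral coordinates is described by the list of
its nonzero coordinates.

\subsection{Classes $(0,0,0)$}\label{s.000}
Let $x_1\ge\dots\ge x_6$ be the coordinates of $w_i$. They are integers and
$\tau_i\le2$; hence, $x_3\le0\le x_4$, and so $x_3=x_4=0$. Thus, the positive
coordinates sum up to $\tau_i$, the negative ones to $-\tau_i$, and
\begin{equation}\label{eq.integral}
w_i^2\le(\alpha_i+\beta_i)\tau_i.
\end{equation}
Letting $\tau:=\max\tau_i$, we deduce from \eqref{eq.main} and \eqref{eq.d} that
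$w^2\le4\tau+4(2-\tau)=8$.

\subsection{Classes $(4,4,4)$}\label{s.444}
Here $\alpha_i\ge\frac23$, and \eqref{eq.main} forces $\alpha_i=\frac23$ for all $i$.
The vector $n_i:=\frac23\one-w_i$ has nonnegative integral coordinates with sum $4$,
the largest being $\beta_i+\frac23$. By \eqref{eq.main}, the three largest
coordinates, one from each $n_i$, sum up to at most $4$.

If all three vectors $n_i$ are $(1,1,1,1)$, then $w_i^2=\frac43$ and $\tau_i=1$, so
that $d^2\le4$ and $w^2\le8$. Otherwise, two of them are $(1,1,1,1)$ and the third
is $(2,1,1)$ or $(2,2)$. For the latter, $w_i^2\le\frac{16}3$ and $\tau_i=2$. Hence,
$d=0$ and again $w^2\le8$.

\subsection{Classes $(0,3,3)$}\label{s.033}
Let $i=2$ or $3$. One of the vectors $\pm w_i$ has at least three positive
coordinates. Since they lie in $\frac12+\Z$ and $\tau_i\le2$, they are all equal to
$\frac12$, and $\tau_i=\frac32$. In particular, $d^2\le1$ by \eqref{eq.d}. By
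\eqref{eq.main}, we also have $\alpha_i,\beta_i\le\frac32$. Thus,
$\frac12\one\mp w_i$ is $(1,1,1)$ or $(2,1)$, and $w_i^2$ is $\frac32$ or $\frac72$,
respectively.

If $w_1=0$, it follows that $w^2\le8$. If $w_1\ne0$, then \eqref{eq.main} forces
$\alpha_1=\beta_1=1$ and $\alpha_i=\beta_i=\frac12$ for $i=2,3$. In this case
$w_2^2=w_3^2=\frac32$ and, as in \eqref{eq.integral}, $w_1^2\le4$. Hence, $w^2\le8$.

\subsection{Classes $(4,1,1)$}\label{s.411}
Here $\beta_1\ge\frac13$ and $\beta_2,\beta_3\ge\frac56$; by \eqref{eq.main}, these
are equalities. The vectors $n_i:=w_i+\beta_i\one$ have nonnegative integral
coordinates, with sums $2$, $5$, $5$. Their largest coordinates $\alpha_i+\beta_i$
sum up to at most $4$. Hence, all coordinates are at most $2$, and the value $2$
occurs in at most one of the three vectors.

The vector $n_1$ is $(1,1)$ or $(2)$, with $w_1^2=\frac43$ or $\frac43+2$. In both
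cases $\tau_1=1$, so that $d^2\le4$. For $i=2,3$, the vector $n_i$ is not $(2,2,1)$,
as this would give $\tau_i=\frac52$. Hence, it is $(1,1,1,1,1)$ or $(2,1,1,1)$, with
$w_i^2=\frac56$ or $\frac56+2$. Altogether,
\[
w^2\le\tfrac43+\tfrac56+\tfrac56+2+4=9.
\]
This completes the proof of Theorem~\ref{th.24}.
\qed

\section{Proofs of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.40}}\label{proof.40}
By Proposition~\ref{prop.16}, a $2$-$(40,10,3)$ design would produce an admissible
triple in an even unimodular lattice of rank $16$. By
Theorem~\ref{th.classification}, this lattice is $2\bE_8$ or $\bD_{16}^+$, and both
are excluded by Theorem~\ref{th.16}.
\qed

\subsection{Proof of Theorem~\ref{th.85}}\label{proof.85}
By Proposition~\ref{prop.24}, a $2$-$(85,15,3)$ design would produce an admissible
vector of square $10$ in $N(4\bA_5\oplus\bD_4)$. By Theorem~\ref{th.24}, there is
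no such vector.
\qed

\end{document}
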